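# The second heat invariant of H-type foliations by radial symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauer, Markina, Laaroussi and Vega-Molino proved that, on an H-type foliation with horizontally parallel torsion, the second heat invariant of the intrinsic sub-Laplacian is a universal linear combination of the horizontal scalar curvature $\kappa_{\mathcal H}$ and a vertical invariant $\tau_{\mathcal V}$. We give a short proof which needs no invariant theory and also determines the two constants. The heat kernel of the tangent group is radial in each layer. In normal coordinates of the Bott connection, this leaves only the scalar curvature and an average of holomorphic sectional curvatures.

## 1. Introduction

The heat kernel of a sub-Laplacian has a small-time expansion on the diagonal [BA, CHT]. The geometric meaning of its coefficients is known only for particular classes of structures. The second coefficient has been identified on CR manifolds [BGS], on three-dimensional contact manifolds [Ba] and on quaternionic contact manifolds [La]. On some model spaces the whole kernel is explicit [BB, BW].

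This paper concerns the H-type foliations of [BGRV], a class that includes H-type groups, Sasakian and 3-Sasakian manifolds, and twistor spaces. Let $\mathbb M$ be such a foliation, with horizontal rank $n$ and vertical rank $m$, and put $Q=n+2m$. With respect to the Popp measure, the heat kernel of the intrinsic sub-Laplacian satisfies
$$K_{\rm sub}(t;q,q)=t^{-Q/2}\big(c_0(q)+c_1(q)t+O(t^2)\big),\qquad t\downarrow0 .$$
The main theorem of [BMLV] expresses $c_1$ through two invariants $\kappa_{\mathcal H}$ and $\tau_{\mathcal V}$ of the Bott connection, defined in (2.1) below. We prove it in an explicit form. For $\lambda\in\mathbb R^m$ and $r>0$ set
$$d\nu(\lambda)=\frac{n^{m/2}}{(2\pi)^m}\Big(\frac{|\lambda|}{4\pi\sinh|\lambda|}\Big)^{n/2}d\lambda,\qquad 
\phi(r)=1+\frac{3}{2\sinh^2r}-\frac{3\coth r}{2r}.$$

**Theorem A.** *On every H-type foliation with horizontally parallel torsion,*
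$$c_1=C_1\kappa_{\mathcal H}+C_2\tau_{\mathcal V},$$
*where the constants depend only on $n$ and $m$. They are*
$$C_1=\frac16\int_{\mathbb R^m}\big(1-\phi(|\lambda|)\big)\,d\nu>0,\qquad C_2=-\frac1{4m}\int_{\mathbb R^m}\phi(|\lambda|)\,d\nu<0 .$$

The proof in [BMLV], the only earlier one we know, builds coordinates from parabolic geodesics and expands the coframe, the connection forms and the frame recursively. Duhamel's formula then produces ten families of tensor components. Invariant theory reduces these to six traces, five of which must be evaluated. The constants are left undetermined.

We keep the general plan of privileged coordinates followed by Duhamel's formula, and make two changes.

1. We use the ordinary exponential map of the Bott connection. One Jacobi equation then gives all the Taylor coefficients we need.
2. We write the Duhamel term as a pairing of first derivatives of the model kernel. The horizontal frame has three correction terms, and two of them annihilate this kernel because it is radial in each layer. The third gives a holomorphic sectional curvature, so a single average remains to be computed.

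Several ingredients are borrowed. The invariant $\tau_{\mathcal V}$ and its appearance in curvature traces are due to [BMLV], and the identities of Lemma 2.1 are from [BGRV]; we reprove what we use. Normal coordinates, conjugation by the square root of the density and Mehler's formula are standard for elliptic heat kernels [BGV, MM]. Radial reductions underlie the formulas of [BB, BW]. Averaging holomorphic sectional curvature goes back to Berger [Be] in the Kähler case. Apart from textbook facts, we quote only a formula for the Popp measure and the rough kernel bound (4.1).

Section 2 fixes notation and records three curvature identities. Section 3 expands the horizontal frame, and Section 4 expands the sub-Laplacian. Theorem A is proved in Section 5, and Section 6 lists two questions. The appendix derives the Duhamel formula with its error estimate.

## 2. Sub-Riemannian geometry and H-type foliations

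### 2.1. H-type foliations

Let $(\mathbb M,g)$ be a complete, connected, oriented Riemannian manifold with a totally geodesic foliation for which $g=\langle\cdot,\cdot\rangle$ is bundle-like. Let $\mathcal V$, of rank $m$, be tangent to the leaves, and let $\mathcal H=\mathcal V^\perp$ have rank $n$. The *Bott connection* $\nabla$ is the metric connection that preserves $\mathcal H$ and $\mathcal V$ and has torsion
$$T(X,Y)=\nabla_XY-\nabla_YX-[X,Y]=-[X_{\mathcal H},Y_{\mathcal H}]_{\mathcal V}.$$
Thus $T$ and its covariant derivatives take vertical values, and vanish if one of the two arguments is vertical.

A vertical vector $Z$ determines a skew-symmetric endomorphism $J_Z$ of $\mathcal H$ by $\langle J_ZX,Y\rangle=\langle Z,T(X,Y)\rangle$. The foliation is of *H-type* if $J_Z^2=-|Z|^2\,\mathrm{Id}$ for all $Z$. Its torsion is *horizontally parallel* if $\nabla_XT=0$ for all horizontal $X$. Both conditions are assumed from now on.

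### 2.2. Curvature and frames

Let $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. Fix $q\in\mathbb M$ and orthonormal bases $e_1,\dots,e_n$ of $\mathcal H_q$ and $Z_1,\dots,Z_m$ of $\mathcal V_q$. Write $J_i=J_{Z_i}$ and $A_{ij}=(\nabla_{Z_i}J)_{Z_j}$. The invariants in Theorem A are
$$\kappa_{\mathcal H}=\sum_{\alpha,\beta}\langle R(e_\alpha,e_\beta)e_\beta,e_\alpha\rangle,\qquad 
\tau_{\mathcal V}=\sum_{i,j}\operatorname{tr}(J_jJ_iA_{ij}).\tag{2.1}$$

**Lemma 2.1.** *For horizontal $X,Y,W$ and vertical $Z$:*

1. $R(X,Y)W+R(Y,W)X+R(W,X)Y=0$;
2. $R(X,Y)Z=(\nabla_ZT)(X,Y)$;
3. $[R(X,Y),J_Z]=(\nabla_{T(X,Y)}J)_Z+J_{(\nabla_ZT)(X,Y)}$.

*Proof.* Since $T(T(\cdot,\cdot),\cdot)=0$, the first Bianchi identity equates the cyclic sums of $R$ and of $\nabla T$. Applied to $X,Y,W$ it gives (1). Applied to $X,Y,Z$, its vertical part is (2).

The tensor $J$ is horizontally parallel, so the curvature acts on it by
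$$R(X,Y)\cdot J=-\nabla_{[X,Y]}J=\nabla_{T(X,Y)}J.$$
Since $(R(X,Y)\cdot J)_Z=[R(X,Y),J_Z]-J_{R(X,Y)Z}$, (3) follows from (2). ∎

By (2) we have $\langle A_{ij}X,Y\rangle=\langle R(X,Y)Z_i,Z_j\rangle$, so $A_{ij}=-A_{ji}$. By (1), the restriction of $R$ to $\mathcal H_q$ has all the symmetries of a Riemannian curvature tensor. For $x\in\mathcal H_q$, the operator $R_xu=R(u,x)x$ on $\mathcal H_q$ therefore satisfies
$$R_x^*=R_x,\qquad R_xx=0,\qquad \Delta_x\operatorname{tr}R_x=2\kappa_{\mathcal H}(q).\tag{2.2}$$

## 3. Construction of privileged coordinates

We use the exponential map of $\nabla$ at $q$ as a chart, with coordinates $(x,z)\in\mathcal H_q\oplus\mathcal V_q=\mathbb R^{n+m}$. Parallel transport along the rays from $q$ extends our bases to an orthonormal frame, whose horizontal part we call $X_1,\dots,X_n$. Write the Riemannian measure as $d\mu=\psi^2\,dx\,dz$ with $\psi>0$. From now on $T$, $J$, $R$ and the invariants (2.1) are evaluated at $q$. The symbol $\partial_v$ denotes differentiation in the direction $v$, which may depend on $(x,z)$.

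**Notation.** Put $\rho=|x|+|z|^{1/2}$. A differential operator $\sum f_{ab}\,\partial_x^a\partial_z^b$ with smooth coefficients, possibly a function, is $\mathcal O_l$ if near the origin
$$|f_{ab}|\le C\rho^{\,l+|a|+2|b|}.\tag{3.1}$$
Equivalently, all terms of its Taylor series have weight at least $l$, where $x,z,\partial_x,\partial_z$ have weights $1,2,-1,-2$. Hence $\mathcal O_l\mathcal O_{l'}\subset\mathcal O_{l+l'}$, and $\mathcal O_l$ is preserved by the formal adjoint $\dagger$ with respect to $dx\,dz$.

**Proposition 3.1.** *We have $\psi=1-\frac1{12}\operatorname{tr}R_x+\mathcal O_3$ and $X_\alpha=\hat X_\alpha+Y_\alpha+\mathcal O_2$, where*
$$\hat X_\alpha=\partial_{e_\alpha}-\tfrac12\partial_{T(x,e_\alpha)},\qquad 
Y_\alpha=\tfrac16\partial_{R_xe_\alpha}-\tfrac1{24}\partial_{T(x,R_xe_\alpha)}-\tfrac12\partial_{R(x,e_\alpha)z}$$
*are homogeneous of weights $-1$ and $1$.*

*Proof.* For $\xi,v\in T_q\mathbb M$, vary the geodesic $\gamma(s)=\exp_q(s\xi)$ through $\exp_q(s(\xi+av))$, and let $W$ be the variation field. Then
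$$D_sW=D_a\dot\gamma+T(\dot\gamma,W),\qquad D_sD_a\dot\gamma=R(\dot\gamma,W)\dot\gamma .$$
Identify the tangent spaces along $\gamma$ by parallel transport, and mark tensors at $\gamma(s)$ with a superscript $s$. We obtain
$$W'(s)=v+T^s(\xi,W(s))+\int_0^sR^r(\xi,W(r))\xi\,dr,\qquad W(0)=0 .$$
The vector $W(1)$ gives the frame components of $\partial_v$ at the point $\xi$.

Let $\rho(x,z)=1$ and split into horizontal and vertical parts as follows:
$$\xi=\varepsilon x+\varepsilon^2z,\qquad v=\varepsilon u+\varepsilon^2w,\qquad W=\varepsilon U+\varepsilon^2V.$$
The resulting linear system for $(U,V)$ has bounded coefficients as $\varepsilon\to0$. So $U$ and $V$ stay bounded, and the errors below are uniform in $(x,z)$ and in bounded $(u,w)$.

We have $R^s=R+O(\varepsilon)$. Horizontal parallelism gives $\frac d{ds}T^s=\varepsilon^2(\nabla_zT)^s$, so that $T^s=T+\varepsilon^2s\nabla_zT+O(\varepsilon^3)$. Using Lemma 2.1(2), the system becomes, modulo $O(\varepsilon^3)$,
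$$U'=u-\varepsilon^2\int_0^sR_xU\,dr,\qquad 
V'=w+T(x,U)+\varepsilon^2\Big(sR(x,U)z+\int_0^sR(x,U)z\,dr\Big).$$
Hence $U(s)=su-\frac16\varepsilon^2s^3R_xu+O(\varepsilon^3)$ and, again modulo $O(\varepsilon^3)$,
$$U(1)=u-\tfrac{\varepsilon^2}6R_xu,\qquad 
V(1)=w+\tfrac12T(x,u)-\tfrac{\varepsilon^2}{24}T(x,R_xu)+\tfrac{\varepsilon^2}2R(x,u)z .$$

The map $(u,w)\mapsto(U(1),V(1))$ is conjugate to $v\mapsto W(1)$, so its determinant is $\psi(\xi)^2$. It is block triangular modulo $O(\varepsilon^3)$. This gives $\psi(\xi)^2=1-\frac{\varepsilon^2}6\operatorname{tr}R_x+O(\varepsilon^3)$, which proves the first claim.

At the point $\xi$ we have $X_\alpha=\partial_u+\varepsilon\partial_w$, where $(u,w)$ solves $U(1)=e_\alpha$, $V(1)=0$. Modulo $O(\varepsilon^3)$ the solution is
$$u=e_\alpha+\tfrac{\varepsilon^2}6R_xe_\alpha,\qquad 
w=-\tfrac12T(x,e_\alpha)-\tfrac{\varepsilon^2}{24}T(x,R_xe_\alpha)-\tfrac{\varepsilon^2}2R(x,e_\alpha)z .$$
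This is the second claim. ∎

## 4. Popp measure and the sub-Laplacian

By the formula of [BR], the Popp measure is $\mathcal P=(\det B)^{-1/2}\mu$, where at each point
$$B_{ij}=\sum_{\alpha,\beta}\langle[X_\alpha,X_\beta],Z_i\rangle\langle[X_\alpha,X_\beta],Z_j\rangle=-\operatorname{tr}(J_iJ_j)=n\delta_{ij}.$$
Thus $\mathcal P=n^{-m/2}\mu$. It follows that $L:=-\Delta_{\rm sub}=\operatorname{div}_\mu\nabla_{\mathcal H}$ and $K_{\rm sub}=n^{m/2}k$, where $k$ is the kernel of $e^{tL}$ with respect to $\mu$.

The kernel $k$ is smooth, symmetric and nonnegative, and $\int k(t;y,\cdot)\,d\mu\le1$. For each compact $S\subset\mathbb M$ there is a constant $C$ such that
$$k(t;y,y')\le Ct^{-Q/2},\qquad y,y'\in S,\quad 0<t\le1.\tag{4.1}$$
Indeed, on an equiregular manifold $t^{Q/2}k(t;y,y)$ converges locally uniformly as $t\to0$ [CHT, Theorem A], and $k(t;y,y')^2\le k(t;y,y)\,k(t;y',y')$.

**Lemma 4.1.** *We have $\psi L\psi^{-1}=\hat L+\mathcal A+\mathcal O_1$, where*
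$$\hat L=\sum_\alpha\hat X_\alpha^2,\qquad 
\mathcal A=\frac{\kappa_{\mathcal H}}6-\sum_\alpha\big(\hat X_\alpha^\dagger Y_\alpha+Y_\alpha^\dagger\hat X_\alpha\big)$$
*are homogeneous of weights $-2$ and $0$.*

*Proof.* Put $L_0=-\sum X_\alpha^\dagger X_\alpha$. Then $L=L_0+2\psi^{-1}\sum(X_\alpha\psi)X_\alpha$, and the Leibniz rule gives
$$\psi L\psi^{-1}=L_0-\psi^{-1}(L_0\psi).$$
Since $\hat X_\alpha^\dagger=-\hat X_\alpha$, Proposition 3.1 yields
$$L_0=\hat L-\sum_\alpha(\hat X_\alpha^\dagger Y_\alpha+Y_\alpha^\dagger\hat X_\alpha)+\mathcal O_1.$$
Finally $L_01=0$, so (2.2) gives $L_0\psi=-\frac1{12}\Delta_x\operatorname{tr}R_x+\mathcal O_1=-\frac16\kappa_{\mathcal H}+\mathcal O_1$. ∎

## 5. Heat invariants

The H-type condition gives
$$\hat L=\Delta_x+\tfrac14|x|^2\Delta_z-\sum_i\partial_{J_ix}\partial_{z_i}.$$
The last sum vanishes on functions that are radial in $x$. A Fourier transform in $z$ turns the other two terms into the harmonic oscillator $\Delta_x-\frac14|\lambda|^2|x|^2$. By Mehler's formula, the equation $\partial_tp_t=\hat Lp_t$ is therefore solved by the classical kernel [Ga, Cy]
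$$p_t(x,z)=\frac1{(2\pi)^m}\int_{\mathbb R^m}e^{i\langle\lambda,z\rangle}\tilde p_t(x,\lambda)\,d\lambda,\qquad 
\tilde p_t=\Big(\frac{|\lambda|}{4\pi\sinh t|\lambda|}\Big)^{n/2}e^{-\frac14|\lambda|\coth(t|\lambda|)\,|x|^2}.$$
This is a Schwartz function of integral one, and $p_t(x,z)=t^{-Q/2}p_1(x/\sqrt t,z/t)$. It depends on $(x,z)$ only through $|x|$ and $|z|$.

The next statement is the first-order Duhamel formula. In [BMLV] it is taken from [CHT]; we prove it directly in the appendix.

**Proposition 5.1.** *As $t\downarrow0$,*
$$t^{Q/2}k(t;q,q)=p_1(0)+t\int_0^1\!\!\int p_{1-s}\,\mathcal Ap_s\,dx\,dz\,ds+O(t^{3/2}).$$

The main simplification is that the radial symmetry of $p_t$ removes most of $\mathcal A$.

**Lemma 5.2.** *Let $f$ and $f'$ be Schwartz functions that depend only on $|x|$ and $|z|$. Then*
$$\int f'\,\mathcal Af\,dx\,dz=\int\Big(\frac{\kappa_{\mathcal H}}6ff'-\frac1{24}\big\langle R_xJ_{\nabla_zf}\,x,\;J_{\nabla_zf'}\,x\big\rangle\Big)dx\,dz .$$

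*Proof.* The vector $R_xe_\alpha$ is orthogonal to $x$ by (2.2). The vector $R(x,e_\alpha)z$ is orthogonal to $z$ because $\nabla$ is metric. So the first and third terms of $Y_\alpha$ annihilate $f$, and
$$Y_\alpha f=-\tfrac1{24}\langle R_xJ_{\nabla_zf}\,x,\;e_\alpha\rangle,\qquad 
\hat X_\alpha f'=\langle\nabla_xf'-\tfrac12J_{\nabla_zf'}\,x,\;e_\alpha\rangle .$$
The gradient $\nabla_xf'$ is parallel to $x$, hence orthogonal to the range of $R_x$. Therefore
$$\sum_\alpha(\hat X_\alpha f')(Y_\alpha f)=\tfrac1{48}\langle R_xJ_{\nabla_zf}\,x,\;J_{\nabla_zf'}\,x\rangle .$$
The right side is symmetric in $f$ and $f'$. Integrating by parts in the definition of $\mathcal A$ proves the lemma. ∎

It remains to average the quartic polynomial
$$h(x)=\sum_i\langle R_xJ_ix,J_ix\rangle ,$$
which is a sum of holomorphic sectional curvatures.

**Lemma 5.3.** *If $x$ is a standard Gaussian vector in $\mathcal H_q$, then $\mathbb E\,h(x)=4m\kappa_{\mathcal H}+6\tau_{\mathcal V}$.*

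*Proof.* Write $R(a,b,c,d)=\langle R(a,b)c,d\rangle$ and sum over repeated Greek indices. Put $\kappa_i^*=R(e_\alpha,e_\beta,J_ie_\beta,J_ie_\alpha)$. The fourth moments of a Gaussian give
$$\mathbb E\,R(J_ix,x,x,J_ix)=R(J_ie_\alpha,e_\beta,e_\beta,J_ie_\alpha)+R(J_ie_\alpha,e_\beta,e_\alpha,J_ie_\beta)+R(J_ie_\alpha,e_\alpha,e_\beta,J_ie_\beta).$$
Replacing the basis $e_\alpha$ by $J_ie_\alpha$ shows that the first term is $\kappa_{\mathcal H}$ and the second is $\kappa_i^*$. By Lemma 2.1(1), the third is the sum of $\kappa_i^*$ and the second, so it equals $2\kappa_i^*$. Hence
$$\mathbb E\,h=m\kappa_{\mathcal H}+3\sum_i\kappa_i^*.$$

In our bases, Lemma 2.1(3) reads
$$[R(e_\alpha,e_\beta),J_i]=\sum_j\big(\langle J_je_\alpha,e_\beta\rangle A_{ji}+\langle A_{ij}e_\alpha,e_\beta\rangle J_j\big).$$
Using that $J_i$ is orthogonal and skew-symmetric, and that $A_{ij}=-A_{ji}$, we get
$$\begin{aligned}\kappa_i^*-\kappa_{\mathcal H}&=\big\langle[R(e_\alpha,e_\beta),J_i]e_\beta,\;J_ie_\alpha\big\rangle
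=\sum_j\big\langle(A_{ji}J_j+J_jA_{ij})e_\alpha,\;J_ie_\alpha\big\rangle\\
&=\sum_j\operatorname{tr}\big(J_jJ_iA_{ij}+J_iJ_jA_{ji}\big).\end{aligned}$$
Summing over $i$ gives $\sum_i\kappa_i^*=m\kappa_{\mathcal H}+2\tau_{\mathcal V}$, and the lemma follows. ∎

The trace $\sum_i\kappa_i^*$ also occurs in [BMLV, Section 5]. The arXiv version omits the factor $m$, which does not affect the theorem stated there.

**Theorem 5.4 (Theorem A).** *We have $c_0=\int d\nu$ and*
$$c_1=\frac{\kappa_{\mathcal H}}6\int\big(1-\phi(|\lambda|)\big)\,d\nu-\frac{\tau_{\mathcal V}}{4m}\int\phi(|\lambda|)\,d\nu ,$$
*where $0<\phi<1$.*

*Proof.* Proposition 5.1 gives $c_0=n^{m/2}p_1(0)=\int d\nu$.

To find $c_1$, apply Lemma 5.2 to $p_s$ and $p_{1-s}$, and use Plancherel's theorem in $z$. The product $\partial_{z_i}p_s\,\partial_{z_j}p_{1-s}$ becomes $\lambda_i\lambda_j\,\tilde p_s\tilde p_{1-s}$. Since $\tilde p_t$ is radial in $\lambda$, we may replace $\lambda_i\lambda_j$ by $\delta_{ij}|\lambda|^2/m$ under the integral. Thus
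$$c_1=\frac{n^{m/2}}{(2\pi)^m}\int_0^1\!\!\iint\Big(\frac{\kappa_{\mathcal H}}6-\frac{|\lambda|^2}{24m}h(x)\Big)\,\tilde p_s\,\tilde p_{1-s}\,dx\,d\lambda\,ds .$$

Put $r=|\lambda|$. The product of the two Gaussians is
$$\tilde p_s\,\tilde p_{1-s}=\Big(\frac r{4\pi\sinh r}\Big)^{n/2}\,\frac{e^{-|x|^2/(2\sigma)}}{(2\pi\sigma)^{n/2}},\qquad 
\sigma=\frac{2\sinh(sr)\sinh((1-s)r)}{r\sinh r}.$$
The last factor of this product is the Gaussian density of variance $\sigma$. As $h$ is homogeneous of degree four, its integral against this density is $\sigma^2\,\mathbb E\,h$. Moreover,
$$\int_0^1r^2\sigma^2\,ds=\int_0^1\Big(\frac{\cosh r-\cosh((1-2s)r)}{\sinh r}\Big)^2ds=\phi(r).$$
The integrand lies strictly between $0$ and $1$ for $0<s<1$, so $0<\phi<1$. By Lemma 5.3,
$$c_1=\int\Big(\frac{\kappa_{\mathcal H}}6-\frac{4m\kappa_{\mathcal H}+6\tau_{\mathcal V}}{24m}\,\phi(|\lambda|)\Big)d\nu ,$$
which is the stated formula. ∎

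**Remark 5.5.** The Hopf fibrations of unit spheres, with the vertical metric rescaled to be of H-type, provide a check. For $\mathbb S^3$ we have $\kappa_{\mathcal H}=8$ and $\tau_{\mathcal V}=0$, and the theorem gives $c_1/c_0=1$. For $\mathbb S^7\to\mathbb S^4$ we have $\kappa_{\mathcal H}=48$ and $\tau_{\mathcal V}=-48$, and it gives $c_1/c_0=8-15/\pi^2$. Both values agree with those obtained from the explicit kernels in [BB, BW].

## 6. Open problems

The argument leaves two questions unanswered.

(a) If the torsion is not horizontally parallel, the frame $X_\alpha$ acquires a term of weight zero, which enters $c_1$ quadratically. Does $c_1$ still have a comparably short explicit formula?

(b) Under the hypotheses of Theorem A, which curvature invariants survive in the next coefficient $c_2$ once radial symmetry is taken into account?

## 7. Appendix

*Proof of Proposition 5.1.* Let $0<s<t\le1$. If the coefficients of an operator $D$ satisfy (3.1) on all of $\mathbb R^{n+m}$ for some $l\ge0$, then scaling and the rapid decay of $p_1$ give
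$$\|Dp_s\|_{L^1}\le Cs^{l/2},\qquad \|Dp_s\|_{L^\infty}\le Cs^{(l-Q)/2}.\tag{7.1}$$
We will repeatedly integrate a product of two factors, taken at the times $s$ and $t-s$. Each time we use the supremum norm for a factor whose time is at least $t/2$, and the $L^1$ norm for the other.

*The parametrix.* Choose a smooth cutoff $\chi$ that equals $1$ near $q$ and has compact support $S$ in the chart. Put $u_s=\psi^{-1}\chi p_s$. Then $u_s\,d\mu\to\delta_q$ as $s\to0$, and
$$E_s:=(L-\partial_s)u_s=\psi^{-1}Dp_s,\qquad D=\psi L\psi^{-1}\circ\chi-\chi\hat L .$$
The coefficients of $D$ are supported in $S$, and $D=\mathcal A+\mathcal O_1$ near the origin by Lemma 4.1. So (7.1) holds for $D$ with $l=0$. It also holds for $\chi D-\mathcal A$ with $l=1$, because $\mathcal A$ is homogeneous of weight zero. In particular,
$$\|E_s\|_{L^1}\le C,\qquad \|E_s\|_{L^\infty}\le Cs^{-Q/2}.$$

*The remainder.* Differentiate $\int k(t-s;y,\cdot)\,u_s\,d\mu$ in $s$ and integrate over $(0,t)$. This gives
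$$v_t(y):=k(t;y,q)-u_t(y)=\int_0^t\!\!\int k(t-s;y,\cdot)\,E_s\,d\mu\,ds.\tag{7.2}$$
From $\int k\,d\mu\le1$ and (4.1) we deduce
$$\|v_t\|_{L^1}\le Ct,\qquad \sup_S|v_t|\le Ct^{1-Q/2}.$$

*The diagonal.* Set $y=q$ in (7.2) and substitute $k(t-s;q,\cdot)=u_{t-s}+v_{t-s}$. The bounds above give $\int v_{t-s}E_s\,d\mu=O(t^{1-Q/2})$. Since $d\mu=\psi^2dx\,dz$, estimate (7.1) with $l=1$ gives
$$\int u_{t-s}E_s\,d\mu=\int p_{t-s}\,\chi Dp_s\,dx\,dz=\int p_{t-s}\,\mathcal Ap_s\,dx\,dz+O(t^{(1-Q)/2}).$$
Both errors are uniform in $s$. Hence
$$k(t;q,q)=p_t(0)+\int_0^t\!\!\int p_{t-s}\,\mathcal Ap_s\,dx\,dz\,ds+O(t^{(3-Q)/2}).$$
Rescaling $(s,x,z)$ to $(ts,\sqrt t\,x,tz)$ completes the proof. ∎
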